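\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\NH}{\mathrm{NH}}

\begin{document}

\title{All states with identical Lindblad and non-Hermitian occupations in a passive $\PT$-symmetric dimer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two coupled lossy modes, such as those of the optomechanical state transfer protocol, may be described by a Lindblad equation or by a non-Hermitian Hamiltonian. We find every initial state, pure or mixed, with any number $N$ of excitations, for which the two descriptions give the same normalized occupations at zero temperature. On resonance, these states are the mixtures of one $SU(2)$ coherent state and its mirror image, on both sides of the exceptional point and at it. With detuning, only a single coherent state remains. The proof rests on the fact that Bose symmetry makes the $N$-excitation survival probability a subharmonic function. We extend the classification to fluctuating excitation numbers, where it holds if and only if the two eigenmode decay rates are equal or incommensurate. We also give a lower bound on the disagreement in the $\PT$-symmetric phase, its exact worst-case value, and a classification for generic multimode networks.
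\end{abstract}

\maketitle

\section{Introduction}

Mode-selective loss is a standard route to parity-time ($\PT$) symmetry in the quantum regime \cite{ElGanainy}. It is available in coupled waveguides \cite{Klauck} and in optomechanical cavities driven on the red sideband \cite{Aspelmeyer}. Such a device has two natural descriptions. The Lindblad equation gives averages over all experimental runs. The non-Hermitian Hamiltonian gives averages over the runs in which nothing is lost, and these become exponentially rare as the number of excitations grows. It is therefore useful to know when the first kind of average reproduces the second.

Jaramillo \'Avila \emph{et al.} \cite{Source} raised this question for the optomechanical dimer. They showed that the normalized occupations agree for one excitation. Their simulations found agreement for $|N,0\rangle$ and disagreement for selected two-mode Fock and $N00N$ states. The agreement extends to all $SU(2)$ coherent states, because a linear non-Hermitian dimer keeps them coherent \cite{Graefe}. Later work solved the master equation exactly \cite{Teuber,Hernandez}, proved that its highest-number block evolves under the non-Hermitian Hamiltonian \cite{Monkman}, and bounded the no-jump probability of the dimer \cite{Grid}. Other studies compared the conditional and unconditional generators \cite{McDonald,Roccati} and their exceptional points \cite{Minganti,Ghosh}. To our knowledge, no necessary and sufficient condition on the initial state has been given.

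Here, we provide that condition. It contains a family of mixed states beyond the coherent ones, and it shows that agreement of a single occupation already forces agreement of the optomechanical coherence when the excitation number is fixed. All our results are analytic.

We start by writing both evolutions in terms of one polynomial attached to the initial state. We then state the classification for fixed excitation number and prove it with a maximum principle. After that, we allow the excitation number to fluctuate, quantify the disagreement, and consider larger networks. We close with the scope of these results.

\section{Results}

\subsection{The dimer and its two evolutions}

We consider an electromagnetic mode $\hat a_1=\hat c$ and a mechanical mode $\hat a_2=\hat d$, with coupling $g>0$, detuning $2\delta$, and decay rates $\gamma_a,\gamma_b\ge0$. In a rotating frame, the lossy Hamiltonian is $\hat H_L=\sum_{jk}h_{jk}\hat a_j^\dagger\hat a_k$, with
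\begin{equation}
h=h_0-\frac{i}{4}(\gamma_a+\gamma_b),\qquad h_0=g\sigma_x+(\delta-i\Gamma)\sigma_z,\qquad \Gamma=\frac{\gamma_a-\gamma_b}{4}.
\end{equation}
We assume $\Gamma\neq0$. The resonant case $\delta=0$ is the model of Ref.~\cite{Source}. It is $\PT$-symmetric for $g>|\Gamma|$, has an exceptional point at $g=|\Gamma|$, and is in the broken phase for $g<|\Gamma|$. The two evolutions are
\begin{align}
\partial_t\hat\rho^{\NH}&=-i\big(\hat H_L\hat\rho^{\NH}-\hat\rho^{\NH}\hat H_L^\dagger\big),\\
\partial_t\hat\rho^{\Lin}&=-i\big(\hat H_L\hat\rho^{\Lin}-\hat\rho^{\Lin}\hat H_L^\dagger\big)+\gamma_a\hat c\hat\rho^{\Lin}\hat c^\dagger+\gamma_b\hat d\hat\rho^{\Lin}\hat d^\dagger .
\end{align}
As in Ref.~\cite{Source}, we compare the normalized occupations $n_a,n_b$ and the coherence $g^{(1)}$. They are the entries of the matrix
\begin{equation}
G_{jk}=\frac{\langle\hat a_k^\dagger\hat a_j\rangle}{\langle\hat N\rangle},\qquad
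G=\begin{pmatrix}n_a&g^{(1)*}\\ g^{(1)}&n_b\end{pmatrix},
\end{equation}
where $\hat N=\hat c^\dagger\hat c+\hat d^\dagger\hat d$.

Coherences between different values of $\hat N$ never enter $G$. We may thus write the initial state as $\sum_Np_N\rho_N$, where $\rho_N$ is a density matrix on the symmetric subspace of $(\mathbb C^2)^{\otimes N}$. We assume $0<\langle\hat N\rangle<\infty$ and call a sector $N\ge1$ occupied if $p_N>0$. If $G_N$ is the one-particle marginal of $\rho_N$, the initial value of $G$ is $G_0=\sum_{N\ge1}Np_NG_N/\langle\hat N\rangle$. For a $2\times2$ matrix $X$, we define
\begin{equation}
\ell(X)=\tr(G_0X),\quad F_N(X)=\tr\big(\rho_NX^{\otimes N}\big),\quad T_N(X)=\tr_{2\ldots N}\big[\rho_N\,(1\otimes X^{\otimes(N-1)})\big].
\end{equation}

Let $U=e^{-iht}$ and $E=U^\dagger U$. Under the Lindblad equation, the matrix $C_{jk}=\langle\hat a_k^\dagger\hat a_j\rangle$ obeys the closed equation $\dot C=-i(hC-Ch^\dagger)$. The non-Hermitian evolution acts as $U^{\otimes N}$ in each sector. Therefore,
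\begin{equation}\label{eq:G}
G^{\Lin}=\frac{UG_0U^\dagger}{\ell(E)},\qquad
G^{\NH}=\frac{\sum_NNp_N\,UT_N(E)U^\dagger}{\sum_NNp_NF_N(E)} .
\end{equation}
Here $\ell(E)$ is the fraction of the mean excitation number that survives, and $F_N(E)$ is the probability that all $N$ excitations survive. We will work with the ratio
\begin{equation}
f_N(t)=F_N(E)/\ell(E)^N,\qquad f_N(0)=1 .
\end{equation}

With $\Lambda=\operatorname{diag}(\gamma_a,\gamma_b)$, we have $\dot E=-U^\dagger\Lambda U$. Along the evolution, this gives $\dot\ell=-\ell\tr(\Lambda G^{\Lin})$ and $\dot F_N=-N\tr(\Lambda UT_NU^\dagger)$. Since $n_a+n_b=1$, we obtain
\begin{equation}\label{eq:rate}
4\Gamma\big(n_a^{\NH}-n_a^{\Lin}\big)=\tr\big[\Lambda(G^{\NH}-G^{\Lin})\big]
=-\frac{\sum_Np_N\,\ell^N\dot f_N}{\sum_NNp_N\,\ell^Nf_N}.
\end{equation}

\subsection{Fixed excitation number}

For a unit vector $\phi\in\mathbb C^2$, let $|N;\phi\rangle=\phi^{\otimes N}$ be the $SU(2)$ coherent state with all excitations in the mode $\phi$. Its mirror image is built from $\tilde\phi=\sigma_z\phi^*$, which has the same occupations and the opposite value of $\operatorname{Re}g^{(1)}$. We call
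\begin{equation}\label{eq:pair}
\rho_N=\alpha\,|N;\phi\rangle\langle N;\phi|+(1-\alpha)\,|N;\tilde\phi\rangle\langle N;\tilde\phi|,\qquad 0\le\alpha\le1,
\end{equation}
a \emph{mirror pair}.

\begin{result}\label{r:fixed}
For an initial state with exactly $N\ge2$ excitations, the following are equivalent.
\begin{enumerate}
\item[(i)] $n_a^{\NH}=n_a^{\Lin}$ on some open interval of time.
\item[(ii)] $G^{\NH}=G^{\Lin}$ at all times.
\item[(iii)] $f_N=1$ at all times.
\item[(iv)] The state is a mirror pair if $\delta=0$, and a single coherent state $|N;\phi\rangle$ if $\delta\ne0$.
\end{enumerate}
\end{result}

In particular, the only pure states that agree are the coherent ones. Every $|N-m,m\rangle$ with $0<m<N$ and every $N00N$ state with $N\ge2$ disagrees, for all parameter values. On the other hand, agreement does not require a pure $G_0$. On resonance, an equal mixture of $N$ excitations in the mode $(1,1)/\sqrt2$ and $N$ excitations in the mode $(1,-1)/\sqrt2$ agrees, although its $G_0$ is maximally mixed.

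Most of the implications are short. For a coherent state, both matrices in Eq.~(\ref{eq:G}) equal $U\phi\phi^\dagger U^\dagger/\|U\phi\|^2$. For $\delta=0$, we have $\sigma_zU^*\sigma_z=U$, so that $\|U\tilde\phi\|=\|U\phi\|$. The two components of Eq.~(\ref{eq:pair}) then survive with equal probability, and both evolutions give
\begin{equation}\label{eq:Gpair}
G=U\big[\alpha\,\phi\phi^\dagger+(1-\alpha)\,\tilde\phi\tilde\phi^\dagger\big]U^\dagger/\|U\phi\|^2 .
\end{equation}
Thus (iv) implies (ii), which implies (i). By Eq.~(\ref{eq:rate}), (i) makes the analytic function $f_N$ constant on an interval, which gives (iii). It remains to show that (iii) implies (iv), and this is Lemma~\ref{l:rigid} below.

\subsection{A maximum principle for the survival probability}

We first take $\delta=0$ and change the mode basis by $\operatorname{diag}(1,i)$. In this \emph{real basis}, the mirror map is complex conjugation and $-ih_0$ becomes
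\begin{equation}
A=\begin{pmatrix}-\Gamma&g\\-g&\Gamma\end{pmatrix}.
\end{equation}
Up to a scalar, $U$ equals $V=c+sA$, with $c=\cos\Omega t$, $s=\sin(\Omega t)/\Omega$ and $\Omega^2=g^2-\Gamma^2$. The numbers $c$ and $s$ are real in all three regimes, and $s=t$ at the exceptional point.

We write real symmetric matrices as $X=x_0+x_1\sigma_x+x_3\sigma_z$. For any real $c$ and $s$, the matrix $V^TV$ has coordinates
\begin{equation}\label{eq:conic}
x_0=c^2+(g^2+\Gamma^2)s^2,\qquad x_1=-2g\Gamma s^2,\qquad x_3=-2\Gamma cs .
\end{equation}
These points fill the half $x_0\ge0$ of the cone $Q=0$, where
\begin{equation}\label{eq:Q}
Q(X)=(gx_0+\Gamma x_1)^2-g^2\det X=2g\Gamma x_0x_1+(g^2+\Gamma^2)x_1^2+g^2x_3^2 .
\end{equation}

Now fix a real positive definite matrix $S$ with unit trace, and let $J=(\det S)S^{-1}$, which also has unit trace. The plane $\Pi$ of real symmetric matrices with $\tr(SX)=1$ has coordinates
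\begin{equation}
X=\tfrac12S^{-1}+\xi Z_1+\eta Z_2,\qquad Z_1=J^{1/2}\sigma_zJ^{1/2},\qquad Z_2=J^{1/2}\sigma_xJ^{1/2},
\end{equation}
and we set $\Delta=\partial_\xi^2+\partial_\eta^2$. Every nonzero combination of $Z_1$ and $Z_2$ has negative determinant, so $Q$ is positive on it. Hence
\begin{equation}
D=\{X\in\Pi:\ Q(X)\le0\}
\end{equation}
is a filled ellipse. By Eq.~(\ref{eq:Q}), its elements have $\det X\ge0$, so they are positive semidefinite. Its boundary consists of the matrices $V^TV/\tr(SV^TV)$. Two boundary points are the identity and $X_*=A^TA/\tr(SA^TA)$. Finally, we define the pair annihilation operator $\hat B$ and a measure $r$ of the distance from the exceptional point,
\begin{equation}
\hat B=\sum_{jk}J_{jk}\hat a_j\hat a_k,\qquad r=\max\big(g/|\Gamma|,\,|\Gamma|/g\big).
\end{equation}

\begin{lemma}\label{l:main}
Let $\rho_N$ be any state with $N\ge1$ excitations, and let $\epsilon=\max_{\partial D}|F_N-1|$. Then
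\begin{equation}\label{eq:main}
\frac{\tr(\rho_N\hat B^\dagger\hat B)}{14\,r^2N}+N\tr\big[G_N(X_*-1)\big]\le2N^2\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial_*$ be the derivative at the identity in the direction $X_*-1$. The second term of Eq.~(\ref{eq:main}) is $\partial_*F_N$. For $N=1$, the first term vanishes and $F_1$ is affine, so the claim is immediate. We take $N\ge2$.

\emph{Subharmonicity.} We have $\sigma_z\otimes\sigma_z+\sigma_x\otimes\sigma_x=|{+}\rangle\langle{+}|-|{-}\rangle\langle{-}|$, with $|{+}\rangle=|11\rangle+|22\rangle$ and $|{-}\rangle=|12\rangle-|21\rangle$. The operator $J^{1/2}\otimes J^{1/2}$ maps $|{+}\rangle$ to $|q\rangle=\sum_{jk}J_{jk}|jk\rangle$. It keeps $|{-}\rangle$ antisymmetric, so that term does not contribute for bosons. Hence
\begin{equation}\label{eq:lap}
\Delta F_N(X)=N(N-1)\tr\big[\rho_N\,\big(|q\rangle\langle q|\otimes X^{\otimes(N-2)}\big)\big].
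\end{equation}
On $N$ excitations, $\hat B$ acts as $\sqrt{N(N-1)}\,\langle q|\otimes1$. It follows that $\Delta F_N\ge0$ on $D$, and that $\Delta F_N(X)\ge\theta^{N-2}\tr(\rho_N\hat B^\dagger\hat B)$ whenever $X\ge\theta>0$.

\emph{Harmonic part.} We use the classical polynomial solution of the Dirichlet problem on an ellipse \cite{Khavinson}. On polynomials of degree at most $N-2$, the linear map $p\mapsto\Delta(Qp)$ is injective by the maximum principle, and hence surjective. We can therefore write $F_N=u+v$ on $\Pi$, where $v=Qp$ and $u$ is a harmonic polynomial of degree at most $N$. The maximum principle gives $|u-1|\le\epsilon$ and $v\le0$ on $D$.

Markov's inequality states that a polynomial of degree at most $N$, bounded by $\epsilon$ on $[0,1]$, has derivative bounded by $2N^2\epsilon$ there \cite{Borwein}. Applied to $u-1$ on the chord from the identity to $X_*$, it gives
\begin{equation}\label{eq:u}
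\partial_*u\le2N^2\epsilon .
\end{equation}

\emph{Barrier.} The next step is a quantitative form of Hopf's boundary point argument \cite{Gilbarg}. We shrink $D$ towards the identity, obtaining the ellipse $D'\subset D$ of points $X'=1+(X-1)/N$ with $X\in D$. There $X'\ge1-1/N$, and $(1-1/N)^{N-2}\ge1/e$. Thus $\Delta v\ge\beta$ on $D'$, where $\beta=\tr(\rho_N\hat B^\dagger\hat B)/e$.

The number $\Delta Q=2Q(Z_1)+2Q(Z_2)$ is a positive constant. The function
\begin{equation}
b(X')=\frac{\beta\,Q(X)}{N^2\,\Delta Q}
\end{equation}
satisfies $\Delta b=\beta$ and vanishes on $\partial D'$. So $v-b$ is subharmonic on $D'$ and nonpositive on its boundary, which gives $v\le b$ on $D'$. Both functions vanish at the identity. Therefore,
\begin{equation}\label{eq:v}
\partial_*v\le\partial_*b=\frac{\beta\,\partial_*Q}{N\,\Delta Q}.
\end{equation}

\emph{Constants.} Let $m=\max(g,|\Gamma|)$. The coordinates of each $Z_i$ satisfy $|x_0|+|x_1|\le\|Z_i\|\le1$, and $-\det Z_i=\det S\le1/4$. Then $Q(Z_i)\le5m^2/4$ and $\Delta Q\le5m^2$. Moreover, $\|A^TA\|=(g+|\Gamma|)^2\le4m^2$, so
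\begin{equation}
\partial_*Q=-\frac{4g^2\Gamma^2}{\tr(SA^TA)}\le-\frac{g^2\Gamma^2}{m^2}.
\end{equation}
This gives $\partial_*v\le-\beta/(5r^2N)$. Adding Eq.~(\ref{eq:u}) and using $5e<14$ proves the lemma.
\end{proof}

Bose symmetry is essential in Eq.~(\ref{eq:lap}). Distinguishable particles in the product state $G_0^{\otimes N}$ have $f_N=1$ for every $G_0$.

We state the consequence of Lemma~\ref{l:main} for several sectors at once, as we will need it in that form.

\begin{lemma}\label{l:rigid}
Suppose that $f_N=1$ at all times in every occupied sector. If $\delta=0$, there is a single $\phi$ such that every occupied $\rho_N$ has the form (\ref{eq:pair}), with a weight $\alpha_N$. If $\delta\ne0$ and some sector with $N\ge2$ is occupied, then $G_0$ has rank one, so all excitations are in one mode.
\end{lemma}

\begin{proof}
\emph{Resonant case.} We work in the real basis and choose $S=\operatorname{Re}G_0$, so that $\ell(X)=\tr(SX)$ for real symmetric $X$. If $S$ has a real null vector $y$, then $y^TG_0y=0$ and the mode $y$ is empty. All excitations occupy the orthogonal mode, and the claim holds. We may thus assume that $S$ is positive definite.

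The homogeneous polynomial $F_N(V^TV)-\ell(V^TV)^N$ in $(c,s)$ vanishes for an interval of values of $s/c$. It vanishes identically, so $F_N=1$ on all of $\partial D$. This includes any part of the ellipse that the dynamics does not visit. Lemma~\ref{l:main} applies with $\epsilon=0$ in each occupied sector. We multiply Eq.~(\ref{eq:main}) by $p_N$ and sum over $N$. The second terms add up to
\begin{equation}
\langle\hat N\rangle\tr\big[G_0(X_*-1)\big]=0 .
\end{equation}
The first terms are nonnegative, so each of them is zero. Hence $\hat B\rho_N=0$. By Eq.~(\ref{eq:lap}), $F_N$ is harmonic, and its boundary values force $F_N=1$ on $\Pi$.

Let $\phi=S^{1/2}(1,i)^T$. This is a unit vector, independent of $\phi^*$, with $\operatorname{Re}(\phi\phi^\dagger)=S$. It satisfies $\phi^TJ\phi=0$ and $\phi^\dagger J\phi\ne0$. The symmetrized products of $k$ factors $\phi$ and $N-k$ factors $\phi^*$ form a basis of the sector. The operator $\hat B$ annihilates those with $k=0$ or $k=N$. It maps each of the others to a nonzero multiple of the product with one factor of each kind removed. Its kernel is therefore spanned by $|N;\phi\rangle$ and $|N;\phi^*\rangle$, and
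\begin{equation}
\rho_N=\alpha|N;\phi\rangle\langle N;\phi|+\alpha'|N;\phi^*\rangle\langle N;\phi^*|+\big(\chi|N;\phi\rangle\langle N;\phi^*|+\mathrm{H.c.}\big),
\end{equation}
with $\alpha,\alpha'\ge0$. On $\Pi$, we have $\phi^\dagger X\phi=\phi^TX\phi^*=1$ and $\phi^TX\phi=2(\det S)(\xi+i\eta)$. Thus
\begin{equation}\label{eq:cat}
F_N=\alpha+\alpha'+2(2\det S)^N\operatorname{Re}\big[\chi(\xi+i\eta)^N\big].
\end{equation}
This equals one on $\Pi$ only if $\chi=0$ and $\alpha+\alpha'=1$, which proves the first claim.

Back in the original basis, $\phi$ and $\tilde\phi$ have the same expectation values of $\sigma_y$ and $\sigma_z$. We have therefore also shown that
\begin{equation}\label{eq:plane}
F_N(X)=\ell(X)^N\quad\text{for }X\in\operatorname{span}\{1,\sigma_y,\sigma_z\}.
\end{equation}
The argument used only the traceless matrix $h_0$, since scalar factors in $U$ cancel in $f_N$.

\emph{Detuned case.} The eigenvalues $\pm\Omega$ of $h_0$ now satisfy $\operatorname{Im}\Omega^2=-2\delta\Gamma\ne0$. Both $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ are thus nonzero. Let $P_\pm$ be the spectral projectors of $h_0$, and let $V=zP_++P_-$. The difference $F_N(V^\dagger V)-\ell(V^\dagger V)^N$ is a polynomial in $z$ and $z^*$ that vanishes for $z=e^{-2i\Omega t}$. On this curve, the monomials $z^jz^{*k}$ are exponentials with the distinct rates $2(j+k)\operatorname{Im}\Omega-2i(j-k)\operatorname{Re}\Omega$. The polynomial is therefore zero. Consequently, $f_N=1$ also holds for the evolution generated by any complex multiple of $h_0$.

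Choose a nonzero multiple $h_1=(\mathbf a-i\mathbf b)\cdot\boldsymbol\sigma$ with real eigenvalues, where $\mathbf a$ and $\mathbf b$ are real vectors. Then $\mathbf a\cdot\mathbf b=0$ and $|\mathbf a|>|\mathbf b|$. Also $\mathbf b\ne0$, because $h_0$ is not normal when $g\Gamma\neq0$. A unitary change of modes brings $h_1$ to the form $|\mathbf a|\sigma_x-i|\mathbf b|\sigma_z$, which is a resonant dimer. The matrix $ih_1=|\mathbf b|\sigma_z+i|\mathbf a|\sigma_x$ is another resonant dimer, with the roles of $x$ and $z$ exchanged.

Equation~(\ref{eq:plane}) for these two dimers gives $F_N=\ell^N$ at $X=1+\tau\sigma_j$ for each of $j=x,y,z$. For an occupied sector with $N\ge2$, the terms of order $\tau^2$ read
\begin{equation}
\tr\big[\rho_N(\sigma_j\otimes\sigma_j\otimes1)\big]=\big[\tr(G_0\sigma_j)\big]^2 .
\end{equation}
On symmetric states, $\sum_j\sigma_j\otimes\sigma_j=1$. The Bloch vector of $G_0$ therefore has unit length.
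\end{proof}

This completes the proof of Result~\ref{r:fixed}.

\subsection{Fluctuating excitation number}

When several sectors are occupied, their contributions to Eq.~(\ref{eq:rate}) might cancel. Whether they can do so depends on the decay rates $\lambda_1\le\lambda_2$ of the eigenmodes, defined as $-2$ times the imaginary parts of the eigenvalues of $h$. Both rates are positive. Indeed, an undamped eigenmode would have to be a lossless bare mode, and $g>0$ excludes this. The rates are equal exactly when $\delta=0$ and $g\ge|\Gamma|$.

\begin{result}\label{r:fluct}
Suppose that $\lambda_2/\lambda_1$ is either one or irrational, and that some sector with $N\ge2$ is occupied.
\begin{enumerate}
\item[(a)] For $\delta=0$, the occupations agree for all $t\ge0$ if and only if all occupied $\rho_N$ are mirror pairs with a common $\phi$. The coherences agree as well if and only if, in addition, $\tilde\phi\propto\phi$ or the weights $\alpha_N$ are all equal.
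\item[(b)] For $\delta\ne0$, the occupations agree for all $t\ge0$ if and only if all excitations are in one mode. The coherences then agree as well.
\end{enumerate}
For every other value of $\lambda_2/\lambda_1$, there are states outside these families with $G^{\NH}=G^{\Lin}$ at all times.
\end{result}

\begin{proof}
Suppose that the occupations agree. Equation~(\ref{eq:rate}) gives $\sum_Np_NW_N=0$, where
\begin{equation}
W_N=\ell^{N+1}\dot f_N=\ell\dot F_N-N\dot\ell F_N .
\end{equation}
Each $W_N$ is a homogeneous polynomial of degree $2N+2$ in the entries of $U$ and $U^*$. It is thus a finite sum of terms $t^ke^{-\mu t}$, with
\begin{equation}
2\operatorname{Re}\mu=j\lambda_1+(2N+2-j)\lambda_2,\qquad 0\le j\le2N+2 .
\end{equation}
Under our hypothesis, $\operatorname{Re}\mu$ determines $N$, so no term appears in two sectors.

To control the infinite sum, fix $0<\lambda<\lambda_1$. For large $t$, we have $\|U\|^2\le e^{-\lambda t}$. Since $|\dot\ell|\le\|\Lambda\|\ell$ and $|\dot F_N|\le N\|\Lambda\|F_N$, we also have $|W_N|\le2N\|\Lambda\|\,\|U\|^{2N+2}$. For any $K$ and large $t$, it follows that
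\begin{equation}
\Big|\sum_{N\le K}p_NW_N\Big|=\Big|\sum_{N>K}p_NW_N\Big|\le2\|\Lambda\|\langle\hat N\rangle\,e^{-(K+2)\lambda t}.
\end{equation}
A finite sum of terms $t^ke^{-\mu t}$ with this bound contains no term with $\operatorname{Re}\mu<(K+2)\lambda$. Given an occupied sector $N$, we choose $K\ge N$ with $(K+2)\lambda>(N+1)\lambda_2$ and conclude that $W_N=0$. Hence $f_N=1$, and Lemma~\ref{l:rigid} gives the stated form of the state.

Conversely, a state with all excitations in the mode $\phi$ gives $G=U\phi\phi^\dagger U^\dagger/\|U\phi\|^2$ under both evolutions. For mirror pairs with a common $\phi$, the matrix $G^{\NH}$ is given by Eq.~(\ref{eq:Gpair}) with $\alpha$ replaced by
\begin{equation}
\bar\alpha(t)=\frac{\sum_NNp_N\alpha_N\ell^N}{\sum_NNp_N\ell^N},
\end{equation}
while $G^{\Lin}$ has the weight $\bar\alpha(0)$. The occupations do not depend on this weight, because the components of $U\phi$ and $U\tilde\phi$ have equal moduli. If $\tilde\phi$ is not proportional to $\phi$, the full matrices agree exactly when $\bar\alpha$ is constant. As $\ell$ sweeps the interval $(0,1]$, comparing power series shows that this means equal weights $\alpha_N$.

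Finally, let $\lambda_2/\lambda_1=k_1/k_2$, with integers $k_1>k_2\ge1$. Let $e_1,e_2$ be the normalized eigenmodes, and take any proper mixture of $|k_1+1;e_1\rangle$ and $|k_2+1;e_2\rangle$. The contribution of $e_j$ to $\langle\hat a_k^\dagger\hat a_l\rangle$ decays as $e^{-\lambda_jt}$ under the Lindblad equation, and as $e^{-(k_j+1)\lambda_jt}$ under $\hat H_L$. The extra factor $e^{-k_j\lambda_jt}$ is the same for both modes, so $G^{\NH}=G^{\Lin}$. This state does not occupy a single mode. For $\delta=0$, we are in the broken phase, where each eigenmode is its own mirror image. The two sectors then have no common $\phi$.
\end{proof}

\subsection{Size of the disagreement}

Result~\ref{r:fixed} concerns exact equality. In the state transfer regime, Lemma~\ref{l:main} also constrains the states that agree only approximately. Its constant is polynomial in $N$ and independent of the state.

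\begin{result}\label{r:stable}
Let $\delta=0$ and $g>|\Gamma|$, and consider a state $\rho_N$ with $N\ge2$ excitations. There is a mode $\phi$ such that the projector $P_\phi$ onto the span of $|N;\phi\rangle$ and $|N;\tilde\phi\rangle$ satisfies
\begin{equation}\label{eq:stable}
1-\tr(\rho_NP_\phi)\le28\,\frac{g^2}{\Gamma^2}\,N^3\epsilon ,
\end{equation}
where
\begin{equation}\label{eq:eps}
\epsilon=\max_{0\le t\le\pi/\Omega}|f_N(t)-1|\le\exp\Big(2|\Gamma|N\int_0^{\pi/\Omega}\big|n_a^{\NH}-n_a^{\Lin}\big|\,dt\Big)-1 .
\end{equation}
\end{result}

\begin{proof}
In the real basis, take $S=\operatorname{Re}G_0$. If $S$ is singular, the state is coherent and there is nothing to prove. Otherwise, one period $\pi/\Omega$ covers all of $\partial D$, and the second term of Eq.~(\ref{eq:main}) vanishes. This gives $\tr(\rho_N\hat B^\dagger\hat B)\le28r^2N^3\epsilon$.

Normal ordering yields
\begin{equation}
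\hat B\hat B^\dagger=\hat B^\dagger\hat B+4\sum_{jk}(J^2)_{jk}\hat a_j^\dagger\hat a_k+2\tr J^2\ge2\tr J^2\ge1 .
\end{equation}
Every nonzero eigenvalue of $\hat B^\dagger\hat B$ is therefore at least one. The kernel of $\hat B$ was found in the proof of Lemma~\ref{l:rigid}, so $\hat B^\dagger\hat B\ge1-P_\phi$ in this sector. This proves Eq.~(\ref{eq:stable}).

By Eq.~(\ref{eq:rate}), $\partial_t\ln f_N=-4\Gamma N(n_a^{\NH}-n_a^{\Lin})$, and $\ln f_N$ vanishes at both ends of the period. Thus $|\ln f_N|$ is at most half of its total variation, which gives Eq.~(\ref{eq:eps}).
\end{proof}

No bound of this kind can control the coherence between the two components. Take the cat state $(|N;\phi\rangle+|N;\tilde\phi\rangle)/\sqrt2$ with $\phi=(1,1)/\sqrt2$. Its squared overlap with any coherent state is at most $1/2$, so its trace distance from every mirror pair is at least $1/2$. Here $S=1/2$, and Eq.~(\ref{eq:cat}) gives $|F_N-1|\le(x_1^2+x_3^2)^{N/2}$ on the plane $x_0=1$. Maximizing over $\partial D$, we find $\epsilon\le[2g|\Gamma|/(g^2+\Gamma^2)]^N$, which is exponentially small.

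In the opposite direction, the worst case can be found exactly.

\begin{result}\label{r:worst}
Let $\delta=0$ and $N\ge2$. At each time, the maximum over all $N$-excitation initial states is
\begin{equation}\label{eq:worst}
\max_{\rho_N}\tfrac12\big\|G^{\NH}-G^{\Lin}\big\|_1=\tanh\Big[(N-1)\operatorname{arsinh}\Big|\frac{\Gamma\sin\Omega t}{\Omega}\Big|\Big].
\end{equation}
In the $\PT$-symmetric phase, its largest value over time is $\tanh[(N-1)\operatorname{artanh}(|\Gamma|/g)]$.
\end{result}

\begin{proof}
The case $E\propto1$ is trivial. Otherwise, let $E_+>E_-$ be the eigenvalues of $E$, and let $k=(E_+/E_-)^{N-1}$. From $E_-^{N-1}G_0\le T_N(E)\le E_+^{N-1}G_0$, we obtain $aG^{\Lin}\le G^{\NH}\le kaG^{\Lin}$ for some $a$ with $a\le1\le ka$.

The next step is the bound on the trace distance by Hilbert's projective metric \cite{Reeb}, which we derive for completeness. If a projector has probability $p$ in $G^{\Lin}$ and $p'$ in $G^{\NH}$, then
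\begin{equation}
p'-p\le\min\{(ka-1)p,\,(1-a)(1-p)\}\le\frac{(ka-1)(1-a)}{(k-1)a}\le\frac{\sqrt k-1}{\sqrt k+1}.
\end{equation}

To attain this value, let $u_\pm$ be orthonormal eigenvectors of $E$, and take the state $\sqrt w\,|N;u_+\rangle+\sqrt{1-w}\,|N;u_-\rangle$. Both $G^{\Lin}$ and $G^{\NH}$ are diagonal in the orthogonal basis $Uu_\pm$. Their eigenvalue ratios are $y=wE_+/[(1-w)E_-]$ and $ky$, respectively. Choosing $w$ so that $y=k^{-1/2}$ gives equality.

Along the evolution, $V^TV$ has unit determinant and $x_0=1+2\Gamma^2s^2$ by Eq.~(\ref{eq:conic}). Hence $\ln(E_+/E_-)=4\operatorname{arsinh}|\Gamma s|$, which gives Eq.~(\ref{eq:worst}). For $g>|\Gamma|$, the maximum of $|s|$ is $1/\Omega$, and $\operatorname{arsinh}(|\Gamma|/\Omega)=\operatorname{artanh}(|\Gamma|/g)$.
\end{proof}

The state transfer parameters of Ref.~\cite{Source} have $|\Gamma|/g\approx0.385$. The worst-case distance is then about $0.39$ for $N=2$ and $0.93$ for $N=5$. At the exceptional point and in the broken phase, Eq.~(\ref{eq:worst}) tends to one at long times. The asymptotic agreement seen there in Ref.~\cite{Source} is therefore not uniform in the initial state.

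\subsection{Larger networks}

Equation~(\ref{eq:G}) holds for any number $M$ of modes with linear loss, with $\Lambda=i(h-h^\dagger)\ge0$. Let $h$ have eigenvalues $\mu_j$ and normalized eigenvectors $e_j$. We call the network generic if the $2M$ numbers $\operatorname{Re}\mu_j$, $\operatorname{Im}\mu_j$ are linearly independent over the rationals and no overlap $O_{jk}=e_j^\dagger e_k$ vanishes. Almost every lossy $h$ is generic. In this setting, we assume agreement of the whole matrix $G$.

\begin{result}
In a generic network, a state with $N\ge2$ excitations has $G^{\NH}=G^{\Lin}$ at all times if and only if all its excitations are in one mode.
\end{result}

\begin{proof}
Sufficiency follows as before. If the matrices agree, then $\dot F_N/F_N=N\dot\ell/\ell$, so $F_N=\ell^N$. Equation~(\ref{eq:G}) becomes
\begin{equation}\label{eq:net}
T_N(E)=\ell(E)^{N-1}G_0 .
\end{equation}
We expand $G_0=\sum_{ij}s_{ij}e_ie_j^\dagger$, where the matrix $s$ is positive semidefinite, and label the modes so that $s_{11}>0$. In the corresponding product basis, $\rho_N$ has components $\rho_{i_1\ldots i_N;j_1\ldots j_N}$, symmetric in each group of indices. We have $e_j^\dagger Ee_i=O_{ji}z_iz_j^*$, with $z_i=e^{-i\mu_it}$. By genericity, distinct monomials in the $z_i$ and $z_i^*$ are linearly independent functions of time, so we may compare coefficients in Eq.~(\ref{eq:net}).

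Fix $k\ne1$. We take the coefficient of $|z_1|^{2N-2}$ in the $(k,k)$ component, and that of $z_kz_1^{N-2}z_1^{*\,N-1}$ in the $(1,k)$ component. After cancelling $(N-1)O_{1k}$ in the second, they give
\begin{equation}
\rho_{k11\ldots1;\,k1\ldots1}=s_{kk}\,s_{11}^{N-1},\qquad
\rho_{1k1\ldots1;\,k1\ldots1}=|s_{1k}|^2\,s_{11}^{N-2}.
\end{equation}
The left-hand sides are equal by Bose symmetry, so $s_{11}s_{kk}=|s_{1k}|^2$. The Schur complement of $s_{11}$ in $s$ is positive semidefinite with zero diagonal, and hence it vanishes. Thus $G_0$ has rank one.
\end{proof}

\section{Conclusion}

We have determined when normalizing the Lindblad occupations of a lossy dimer is equivalent to post-selecting on the absence of loss. For a fixed excitation number on resonance, this happens exactly for mirror pairs. The answer is the same in the $\PT$-symmetric phase, at the exceptional point, and in the broken phase. Any detuning reduces the family to single coherent states. For all other states with a fixed excitation number, a measurement of one occupation separates the two descriptions.

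For a fluctuating excitation number, the classification persists throughout the $\PT$-symmetric phase and at the exceptional point. Elsewhere, it persists exactly when the eigenmode decay rates are incommensurate. We exhibited additional states at every commensurate ratio, but we have not listed all of them. Our lower bound on the disagreement covers only the $\PT$-symmetric phase, and we do not claim that its power of $N$ is optimal.

At finite temperature, the equation for $C$ acquires a source term that does not depend on the state. Subtracting the correlations of a run started in the vacuum leaves $UC(0)U^\dagger$. All our results therefore apply unchanged to the comparison between background-subtracted Lindblad data and the evolution under $\hat H_L$. Conditioning on the absence of thermal jumps leads to a different Hamiltonian \cite{Ghosh}, and we have not treated that comparison.

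\end{document}
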